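# A short proof of the spin character formula for Springer representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and Trapa expressed the character of the homology of a Springer fibre, on elliptic elements of the Weyl group, as a quotient of spin characters. We prove their theorem by one induction on nilpotent orbits and one application of Bessel's inequality. The proof uses no classification or unitarity of Hecke algebra modules, no Ext-vanishing, and no spin character tables. The original statement has exceptions. We prove it in every case where it is true, in both parities of the rank, and prove a corrected statement in the remaining cases.

## 1. Statement and background

### Notation

Let $G$ be a complex semisimple adjoint group, with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Fix positive roots. Let $V$ be the real span of the roots, of dimension $n$, with a $W$-invariant inner product. We use it to identify $V$ with the real span of the coroots. An element $w\in W$ is *elliptic* if $\det_V(1-w)\ne0$. Representations and their characters are denoted by the same letter.

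For a nilpotent $e\in\mathfrak g$, choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, conjugated so that $h\in V$, and put
$$\lambda_e=|h|^2/4 .$$
Let $Z$ be the centralizer of the triple, $\mathfrak z$ its Lie algebra, and $A=A(e)=Z/Z^\circ$. The group $W\times A$ acts on the homology of the Springer fibre $\mathcal B_e$.

A *Springer pair* is a pair $(e,\phi)$, with $\phi$ an irreducible representation of $A$, such that
$$\chi_{e,\phi}=\operatorname{Hom}_A(\phi,H_*(\mathcal B_e))$$
is nonzero. Its top-degree part is denoted $\sigma(e,\phi)$. The pair is *elliptic* if $\chi_{e,\phi}$ is nonzero on some elliptic element.

Let $C(V)$ be the Clifford algebra with $v^2=-|v|^2$, and let $\widetilde W\subset\mathrm{Pin}(V)$ be the double cover of $W$.

* If $n$ is odd, put $\Gamma=\widetilde W$ and let $S^\pm$ be the two simple $C(V)$-modules. Tensoring with $\mathrm{sgn}$ interchanges them.
* If $n$ is even, let $\Gamma$ be the even subgroup of $\widetilde W$ and let $S^\pm$ be the half-spin modules. Conjugation by an odd element of $\widetilde W$ interchanges them.

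Representations of $\Gamma$ interchanged in this way are called *associate*. All representations of $\Gamma$ below are genuine, that is, the central element $-1$ acts as $-1$. We write $\|\cdot\|$ for the usual norm on characters of $\Gamma$.

For a root $\alpha$, put $\tilde s_\alpha=\alpha/|\alpha|\in\widetilde W$ and $\hat\alpha=|\alpha^\vee|\,\tilde s_\alpha\in\mathbb C[\widetilde W]$. The Casimir element is
$$\Omega=-\frac14\sum_{\alpha,\beta>0,\ s_\alpha\beta<0}\hat\alpha\hat\beta\ \in\ \mathbb C[\Gamma].$$
The minus sign is missing from the displayed definition in [CT]. It is needed for the eigenvalues to be the nonnegative numbers used there.

### The theorem

Theorem 1.1 of the May 2011 version of [CT] asserts the following for every elliptic pair.

> **(CT1)** There are distinct associate irreducible genuine representations $\tilde\sigma^\pm$ such that, for every elliptic $w$ with lift $\tilde w$,
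> $$\chi_{e,\phi}(w)=\frac{\tilde\sigma^+(\tilde w)-\tilde\sigma^-(\tilde w)}{S^+(\tilde w)-S^-(\tilde w)} .$$
>
> **(CT2)** Up to association, $\tilde\sigma^+$ is the unique constituent of $\sigma(e,\phi)\otimes S^+$ on which $\Omega$ is smallest, and it has multiplicity one.

A Springer pair is a product of pairs for the simple factors of $\mathfrak g$. Call a factor *anomalous* if it is one of the following.

* **(D)** Type $D$, with $e$ of Jordan type $(a_1,a_1,\dots,a_k,a_k)$, where the $a_i$ are distinct and odd and $k$ is even; any $\phi$.
* **(E7)** Type $E_7$, with $e$ of type $A_4+A_1$; any $\phi$.
* **(E6)** Type $E_6$, with $e$ of type $D_4(a_1)$ and $\dim\phi=2$.

**Theorem.** *Let $(e,\phi)$ be a Springer pair, and let $L^\pm$ be the $\lambda_e$-eigenspace of $\Omega$ in $\sigma(e,\phi)\otimes S^\pm$.*

**(a)** *Every eigenvalue of $\Omega$ on $\sigma(e,\phi)\otimes S^\pm$ is at least $\lambda_e$, and*
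$$\chi_{e,\phi}\cdot(S^+-S^-)=L^+-L^- .$$

**(b)** *If the pair is elliptic and has no anomalous factor, then $L^+$ and $L^-$ are irreducible and distinct. Hence (CT1) and (CT2) hold with $\tilde\sigma^\pm=L^\pm$.*

**(c)** *The anomalous pairs are elliptic. If an elliptic pair has $m_1$ factors of kinds (D) or (E7), and $m_2$ factors of kind (E6), then*
$$\|L^+-L^-\|^2=2^{m_1+1},\qquad \|L^\pm\|^2=2^{m_1-1}(3^{m_2}+1).$$
*Consequently (CT1) holds if and only if $m_1=0$, and (CT2) holds if and only if $m_1=m_2=0$.*

Thus the restriction in (b) is necessary, even for simple groups of odd rank. By (a), the quotient formula is always true if "lowest constituent" is replaced by "lowest eigenspace". We do not treat the separate result of [CT] on unequal parameters, and our remarks do not concern the revised journal text.

### Previous proofs, and what is new

The argument in [CT] uses:

* the Kazhdan–Lusztig classification and Lusztig's reduction theorems;
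* the Euler–Poincaré orthogonality of Opdam and Solleveld [OS];
* Reeder's isometries [R];
* the case-by-case analysis of spin characters in [C].

The most uniform earlier treatment I know is that of Ciubotaru and He [CH]. They derive a $q$-isometry from the Lusztig–Shoji algorithm. They then prove a trace formula for a diagram automorphism on each group $H^{2i}(\mathcal B_e)$, relate it to an extended Dirac index of tempered modules, and apply the analogue of Vogan's conjecture proved in [BCT]. The anomalous orbits appear in their Appendix A, and I claim no priority for them or for the conclusions of the Theorem.

What is new is the proof, which is shortened in two ways.

1. We use a $\mathbb Z/2$-grading on Lusztig's module without computing it. Its existence, fed into an induction on orbits, gives both the lower bound for $\Omega$ and the character formula. The trace formula, unitarity and Vogan's conjecture become unnecessary.
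2. Irreducibility needs only an upper bound for a norm. Bessel's inequality gives this bound directly, with no isometry theorem.

Several ingredients are borrowed. The Dirac operator and the formula for its square are from [BCT]. The grading comes from [CH] and [Ch], and the specialization $q=-1$ from [CH]. Separating orbits by $\lambda_e$ is an idea of [CT]. We prove what we need of each. The only case analysis in (a) and (b) is Lemma 6, and some is to be expected in view of (c).

## 2. Preliminaries

### Three facts from Springer theory

Write $e'>e$ if $e$ lies in the boundary of the orbit of $e'$. Let $\mathcal R_{>e}$ be the span of the characters $\sigma(e',\phi')$ with $e'>e$. Put $d=\dim\mathcal B_e$ and
$$Q_e(w,a)=\sum_i q^i\operatorname{tr}\big(wa,H_{2d-2i}(\mathcal B_e)\big)=\sum_\phi Q_{e,\phi}(w)\,\phi(a).$$
These polynomials in $q$ have real coefficients, and $Q_{e,\phi}|_{q=1}=\chi_{e,\phi}$.

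**(S1) The Springer correspondence and triangularity** ([Sp], [BM], [L2, §24], [DLP]). The odd homology of $\mathcal B_e$ vanishes. The map $(e,\phi)\mapsto\sigma(e,\phi)$ is a bijection from conjugacy classes of Springer pairs to irreducible representations of $W$. The coefficients of positive powers of $q$ in $Q_{e,\phi}$ lie in $\mathcal R_{>e}$.

In particular, $\chi_{e,\phi}$ determines $(e,\phi)$ up to conjugacy.

**(S2) Chern class operators** ([L3, §§3–5, 8]). There is a $W$-module $X(e,\phi)$ with character $\chi_{e,\phi}$, carrying commuting operators $x_v$, linear in $v\in V$, such that
$$s_\alpha x_v-x_{s_\alpha v}s_\alpha=\langle v,\alpha^\vee\rangle\quad(\alpha\text{ simple}),\qquad \sum_i x_{v_i}^2=\lambda_e .$$
Here $(v_i)$ is an orthonormal basis of $V$.

This module is the $\phi$-multiplicity space in the $\mathbb C^\times$-equivariant homology of $\mathcal B_e$, specialized at $h/2$. The construction is canonical, so conjugate pairs give isomorphic modules. Likewise, an automorphism $\delta$ of $\mathfrak g$ preserving $\mathfrak h$ and the positive roots induces a linear bijection $X(e,\phi)\to X(\delta e,\delta\phi)$ carrying $w$ to $\delta w\delta^{-1}$ and $x_v$ to $x_{\delta v}$. We do not need the module to be irreducible or tempered.

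**(S3) Orthogonality of Green functions.** Choose an $A$-stable graded space $\bigoplus_j E_j$ of free generators of the polynomial ring $H^*(BZ^\circ)=\mathbb C[\mathfrak z]^{Z^\circ}$, graded by polynomial degree. Put
$$c_e(a)=\prod_j\det(1-q^ja\mid E_j).$$
Then, summing over nilpotent orbits,
$$\sum_e\frac1{|A(e)|}\sum_{a\in A(e)}\frac{Q_e(w,a)\,Q_e(w',a)}{c_e(a)}=\frac{\#\{x\in W: wx=xw'\}}{\det(1-qw)}. \tag{1}$$

This is the complex form of the classical relation in [DL] and [Sp]. We recall its derivation. The $G$-equivariant Borel–Moore homology of the Steinberg variety, graded downward from the top, is the $W$-bimodule $\operatorname{Sym}(V_{\mathbb C})\rtimes W$ [L3, §6]. The graded trace of $(w,w')$ on it is the right side of (1).

The part of the variety over the orbit of $e$ is $G\times_{Z_G(e)}(\mathcal B_e\times\mathcal B_e)$, which has full dimension. Its equivariant homology has the graded character of
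$$\big(H^*(BZ^\circ)\otimes H_*(\mathcal B_e)\otimes H_*(\mathcal B_e)\big)^A .$$
All these groups lie in even degrees, so the traces add over orbits. This gives the left side.

### Two spinor computations

For real class functions $F,F'$ on $W$, put
$$\langle F,F'\rangle_q=\frac1{|W|}\sum_wF(w)F'(w)\det(1-qw).$$

If $n$ is even, $\operatorname{End}(S^+\oplus S^-)\cong\bigwedge V_{\mathbb C}$, compatibly with parity. Hence $|S^+\mp S^-|^2=\det(1\mp w)$ on $\Gamma$. Both determinants vanish when $\mathrm{sgn}(w)=-1$.

If $n$ is odd, $\operatorname{End}S^+\cong\bigwedge^{\rm ev}V_{\mathbb C}$ and $\mathrm{sgn}\otimes\bigwedge^{\rm ev}V_{\mathbb C}\cong\bigwedge^{\rm odd}V_{\mathbb C}$. Hence $|S^+\mp S^-|^2=2\det(1\mp w)$.

In both cases, $S^+-S^-$ is nonzero exactly over the elliptic elements, and
$$\big\langle F\cdot(S^+\mp S^-),\,F'\cdot(S^+\mp S^-)\big\rangle_\Gamma=2\langle F,F'\rangle_{\pm1}. \tag{2}$$

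Next put $b=\frac12\sum_{\alpha>0}\hat\alpha$. In a genuine representation of $\widetilde W$,
$$\hat\alpha\hat\beta=-\widehat{s_\alpha\beta}\,\hat\alpha,\qquad \widehat{-\beta}=-\hat\beta .$$
Thus $\hat\alpha$ anticommutes with $\sum_{\beta>0,\,s_\alpha\beta>0}\hat\beta$ and commutes with $\sum_{\beta>0,\,s_\alpha\beta<0}\hat\beta$. Summing $\hat\alpha b+b\hat\alpha$ over $\alpha>0$ gives
$$\Omega=-b^2. \tag{3}$$
If $\alpha$ is simple, then $b=\frac12\hat\alpha+b'$ with $b'$ anticommuting with $\hat\alpha$. So $b^2=\frac14\hat\alpha^2+b'^2$ commutes with $\hat\alpha$, and $\Omega$ acts centrally.

## 3. Proof of (a)

The first lemma is used in [CT] as an empirical fact. The proof is the standard moment map argument (compare [N]).

**Lemma 1.** *If $e'>e$, then $\lambda_{e'}>\lambda_e$.*

*Proof.* Extend the inner product to an invariant bilinear form on $\mathfrak g$. Fix a maximal compact subgroup $K$, with adjoint operation $x\mapsto x^*$, so that $\langle x,x^*\rangle>0$ for $x\neq0$. Conjugate both triples so that $f=e^*$ and $f'=e'^*$. Then $h$ and $h'$ are self-adjoint.

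Let $\mathfrak n$ be the sum of the eigenspaces of $\operatorname{ad}h'$ with eigenvalue at least $2$. It is normalized by a parabolic subgroup, so $G\mathfrak n=K\mathfrak n$ is closed. This set contains $e'$, hence $e$. After conjugating the primed triple by $K$, we may assume $e\in\mathfrak n$. Then
$$\langle h',h\rangle=\langle[h',e],e^*\rangle\ge2\langle e,e^*\rangle=\langle h,h\rangle .$$
Therefore $|h'|^2\ge|h|^2+|h'-h|^2$. Finally $h'\ne h$, because $h$ determines the orbit of $e$. ∎

Write $X=X(e,\phi)$ and $\sigma=\sigma(e,\phi)$. Define operators on $X$ by
$$T_v=\frac12\sum_{\beta>0}\langle v,\beta^\vee\rangle s_\beta,\qquad y_v=x_v-T_v .$$
For a simple reflection $s=s_\alpha$, both $sx_vs-x_{sv}$ and $sT_vs-T_{sv}$ equal $\langle v,\alpha^\vee\rangle s$. Hence
$$wy_vw^{-1}=y_{wv}\qquad(w\in W). \tag{4}$$

**Lemma 2.** *There is a $W$-stable decomposition $X=X^0\oplus X^1$, with $\sigma\subset X^0$, such that each $y_v$ maps $X^i$ into $X^{1-i}$.*

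*Proof.* Let $w_0$ be the longest element of $W$, and let $\delta$ be a diagram automorphism acting on $V$ as $-w_0$. It acts on $W$ by an inner automorphism. Thus $(\delta e,\delta\phi)$ has the same character as $(e,\phi)$, and the two pairs are conjugate by (S1).

By (S2), there is $t\in GL(X)$ with $twt^{-1}=w_0ww_0$ and $ty_vt^{-1}=y_{-w_0v}$. By (4), $\theta=w_0t$ commutes with $W$ and anticommutes with every $y_v$. Since $\sigma$ occurs once in $X$, we may rescale $\theta$ to act as $1$ on $\sigma$.

Choose a partition $\mathbb C^\times=\Lambda\sqcup(-\Lambda)$ with $1\in\Lambda$. Let $X^0$ and $X^1$ be the sums of the generalized eigenspaces of $\theta$ with eigenvalues in $\Lambda$ and $-\Lambda$ respectively. ∎

Let $\widetilde W$ act diagonally on $X\otimes(S^+\oplus S^-)$, and put $D=\sum_i y_{v_i}\otimes v_i$.

**Lemma 3.** *$D$ anticommutes with each $\tilde s_\alpha$, and $D^2=\Omega-\lambda_e$.*

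*Proof.* The first claim follows from (4) and $\tilde s_\alpha v\tilde s_\alpha^{-1}=-s_\alpha v$. In particular $Db+bD=0$.

The element $b$ acts as $\frac12\sum_{\beta>0}s_\beta\otimes\beta^\vee=\sum_iT_{v_i}\otimes v_i$. So $D+b=\sum_i x_{v_i}\otimes v_i$. Since the $x_v$ commute,
$$D^2+b^2=(D+b)^2=-\sum_i x_{v_i}^2=-\lambda_e .$$
Now apply (3). ∎

*Proof of (a).* Use descending induction on the orbit of $e$. By the inductive hypothesis and Lemma 1,

$(\ast)$ if $U$ is a representation in $\mathcal R_{>e}$, all eigenvalues of $\Omega$ on $U\otimes S^\pm$ exceed $\lambda_e$.

For regular $e$ this is vacuous. By (S1), it applies to $X^0/\sigma$ and to $X^1$. So the $\lambda_e$-eigenspace of $X^0\otimes S^\pm$ is $L^\pm$, and that of $X^1\otimes S^\mp$ is zero.

By Lemmas 2 and 3, $D$ gives $\Gamma$-equivariant maps in both directions
$$X^0\otimes S^\pm\ \rightleftarrows\ X^1\otimes S^\mp .$$
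For even $n$, this is because $V$ interchanges $S^+$ and $S^-$. For odd $n$, it is because $D$ is equivariant up to $\mathrm{sgn}$, and $S^\mp=S^\pm\otimes\mathrm{sgn}$.

Both composites equal $\Omega-\lambda_e$. Hence the maps are isomorphisms on all eigenspaces with eigenvalue different from $\lambda_e$, and
$$X^0\otimes S^\pm\ \cong\ L^\pm\oplus(X^1\otimes S^\mp). \tag{5}$$
All eigenvalues on the right are at least $\lambda_e$, and the left side contains $\sigma\otimes S^\pm$. This completes the induction. Subtracting the two instances of (5) gives
$$\chi_{e,\phi}\cdot(S^+-S^-)=L^+-L^- .\qquad∎$$

## 4. Proof of (b)

For a Springer pair, define polynomials
$$M(q)=\langle Q_{e,\phi},Q_{e,\phi}\rangle_q,\qquad P(q)=\frac1{|A|}\sum_{a\in A}|\phi(a)|^2c_e(a).$$
Both are multiplicative over the simple factors of $\mathfrak g$. The pair is elliptic exactly when $M(1)>0$, and so exactly when all its factors are elliptic.

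**Lemma 4.** *$M(q)\le P(q)$ for $-1\le q\le1$.*

*Proof.* By continuity we may assume $|q|<1$. There $c_e(a)$ is real and never zero, and it equals $1$ at $q=0$. So it is positive.

Give the finite set $\bigsqcup_eA(e)$ the measure with mass $1/(|A(e)|c_e(a))$ at $(e,a)$. Let $w$ run over representatives of the conjugacy classes of $W$. By (1), the functions $F_w(e,a)=Q_e(w,a)$ are orthogonal, with
$$(F_w,F_w)=|Z_W(w)|/\det(1-qw).$$

Let $g=g_{e,\phi}$ be the function equal to $\phi\,c_e$ on $A(e)$ and to zero elsewhere. Then $(F_w,g)=Q_{e,\phi}(w)$ and $(g,g)=P(q)$. Bessel's inequality reads
$$M(q)=\sum_w\frac{|(F_w,g)|^2}{(F_w,F_w)}\le(g,g)=P(q).\qquad∎$$

**Lemma 5.** *For an elliptic pair, $P(1)>0$, the algebra $\mathfrak z$ is abelian, and*
$$P(q)=\frac1{|A|}\sum_a|\phi(a)|^2\det(1-qa\mid\mathfrak z)=\sum_j(-q)^j\dim\operatorname{Hom}_A\big(\phi,\phi\otimes{\textstyle\bigwedge^j}\mathfrak z\big).$$

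*Proof.* We have $P(1)\ge M(1)>0$. If $\mathfrak z$ were nonabelian, its Killing form would be an $A$-fixed indecomposable invariant of degree two. Then $1-q^2$ would divide every $c_e(a)$, forcing $P(1)=0$. So $\mathfrak z$ is abelian, and we may take $E_1=\mathfrak z^*\cong\mathfrak z$ as the space of generators. ∎

**Lemma 6.** *Let $\mathfrak g$ be simple. An elliptic pair that is not anomalous has $P=1$. The anomalous pairs (D), (E7), (E6) have, respectively,*
$$P=1+q^k,\qquad P=1+q^2,\qquad P=1-q+q^2 .$$

*Proof.* We use Lemma 5 and the standard list of centralizers [Ca, §13.1].

*Type $A$.* Here $A=1$, so $P=(1-q)^{\dim\mathfrak z}$. The condition $P(1)>0$ forces $P=1$.

*Types $B$, $C$, $D$.* In the full isometry group, the centralizer of the triple is a product of orthogonal and symplectic groups. Its Lie algebra is abelian exactly when it has the form $O(2)^k\times O(1)^l$. The group $A$ is abelian, so $|\phi|=1$, and it acts on $\mathfrak z=\mathfrak{so}_2^{\,k}$ by sign changes. Thus $P$ is the average of $\prod_i(1-\varepsilon_iq)$ over the sign changes that occur.

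All sign changes occur, giving $P=1$, unless $\mathfrak g$ is orthogonal and $l=0$. In that case exactly the even ones occur, and $P=1+(-q)^k$. Then $P(1)>0$ means that $k$ is even, which is case (D).

*Exceptional types.* If $\dim\mathfrak z\le1$, then $P=1-mq$ with $m$ a nonnegative integer, and $P(1)>0$ forces $m=0$. Only two orbits have $\mathfrak z$ abelian of larger dimension. In both, $\mathfrak z$ is the two-dimensional centre of the Bala–Carter Levi subalgebra $\mathfrak l$.

* For $A_4+A_1$ in $E_7$, we have $|A|=2$. A lift of $-1\in W$ normalizes $\mathfrak l$. As $e$ is regular in $\mathfrak l$, the lift can be adjusted by the Levi subgroup to fix the triple. So the generator of $A$ acts on $\mathfrak z$ as $-1$, and $P=1+q^2$.
* For $D_4(a_1)$ in $E_6$, we have $A=S_3$. The Levi subgroup has connected centre, and the orbit $(5,3)$ has trivial component group in $PSO_8$. So the centralizer of the triple in the Levi subgroup is connected, and $A$ acts faithfully on $\mathfrak z$, by its reflection representation. This gives $P=1$ if $\dim\phi=1$, and $P=1-q+q^2$ if $\dim\phi=2$. ∎

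*Proof of (b).* Put $Y=Q_{e,\phi}|_{q=-1}$. By (S1), $Y-\sigma\in\mathcal R_{>e}$. So by $(\ast)$, the part of the virtual character $Y\cdot(S^++S^-)$ with eigenvalue $\lambda_e$ is $L^++L^-$. Parts with different eigenvalues are orthogonal. By (2) and Lemmas 4 and 6,
$$\|L^++L^-\|^2\le\|Y\cdot(S^++S^-)\|^2=2M(-1)\le2P(-1)=2 .$$

The pair is elliptic, so $L^+\ne L^-$ by (a). They are associate, so both are nonzero. A sum of two nonzero representations has squared norm at most $2$ only if they are irreducible and distinct.

By (a), $L^+$ is the lowest eigenspace of $\Omega$ in $\sigma\otimes S^+$, which gives (CT2). Dividing the identity in (a) by $S^+-S^-$ gives (CT1). ∎

## 5. Proof of (c)

This section is needed only for the anomalous pairs. We show that the two inequalities in the proof of (b) are equalities for all elliptic pairs.

**Equality in Bessel's inequality.** Keep the notation of Lemma 4. Let $U_e$ be the space of functions on $A(e)$ spanned by those $\phi$ for which $(e,\phi)$ is a Springer pair. The $F_w$ lie in $\bigoplus_eU_e$. By (S1) their number equals its dimension, so they form an orthogonal basis of it.

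The orthogonal projection of $g_{e,\phi}$ to this space lies in $U_e$. Parseval's identity therefore gives the following identities of polynomials in $q$.

1. $\langle Q_{e,\phi},Q_{e',\phi'}\rangle_q=0$ if $e$ and $e'$ are not conjugate.
2. $M=P$ if every irreducible character of $A(e)$ occurs in the Springer correspondence.

The condition in 2 holds for the anomalous orbits. For $E_6$ and $E_7$, see [Ca, §13.3]: the corresponding representations of $W$ have dimensions $80,90,20$ and $512,512$. In case (D), the symbol of $e$ consists of $k$ intervals of length two. All symbols similar to it therefore have defect zero, which is the condition for occurring in the Springer correspondence [L1, §§11, 13].

So $M=P$ for anomalous pairs. By Lemma 6, $M(1)>0$, and these pairs are elliptic.

For any other elliptic simple factor, (a), (b) and (2) give $M(1)=1$, and the display in the proof of (b) gives $M(-1)=1$. By multiplicativity, every elliptic pair satisfies
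$$M(1)=2^{m_1},\qquad M(-1)=2^{m_1}3^{m_2}. \tag{6}$$

**Equality in the first inequality.** Put $S=S^++S^-$ and $N=Y\cdot S-L^+-L^-$. Adding the two instances of (5) shows that
$$N=(Y-X^0+X^1)\cdot S\ \in\ \mathcal R_{>e}\cdot S .$$
By (S1), $\mathcal R_{>e}$ is spanned by the $Q_{e',\phi'}|_{q=-1}$ with $e'>e$. So $N$ is orthogonal to $Y\cdot S$, by identity 1 and (2). It is orthogonal to $L^\pm$ by $(\ast)$. Hence $N=0$.

Now (2), (a) and (6) give
$$\|L^+-L^-\|^2=2^{m_1+1},\qquad \|L^++L^-\|^2=2^{m_1+1}3^{m_2}.$$
Since $\|L^+\|=\|L^-\|$, the parallelogram law gives the stated value of $\|L^\pm\|^2$. The lowest eigenspace $L^+$ is thus irreducible exactly when $m_1=m_2=0$. With (b), this settles (CT2).

If $m_1=0$, then $L^+-L^-$ has degree zero and squared norm $2$, and association changes its sign. So it is a difference of two distinct associate irreducibles, and (CT1) holds.

Conversely, suppose (CT1) holds. Then $L^+-L^-$ agrees with $\tilde\sigma^+-\tilde\sigma^-$ over the elliptic elements and vanishes elsewhere. Its squared norm is at most $2$, so $m_1=0$. ∎
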